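\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\re}{\operatorname{Re}}

\title{On the sharpness of the Kronheimer--Mrowka inequality\\ near the light cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Brussee located the Kronheimer--Mrowka classes of an algebraic surface by showing that they are of type $(1,1)$, and then testing the genus inequality on hyperplane sections \cite{Bru}. Seiberg--Witten theory has since identified these classes. What it has not told us is whether the resulting inequalities are sharp on classes that are not algebraic. We first recall them.

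Throughout, $X$ is a closed connected symplectic 4-manifold with canonical class $K$ and $b=b_+(X)>1$. We identify homology with cohomology, and write
$$
\chi(A)=\tfrac12(1-b_1+b)+\tfrac12(A^2-K\cdot A)
$$
for the Riemann--Roch number of an integral class $A$.

\begin{theorem}[Kronheimer, Mrowka, Taubes \cite{KM,Ta1,Ta2}]\label{known}
\leavevmode
\begin{enumerate}
\item[(i)] A connected embedded surface of genus $g$ in a nontorsion class $A$ with $A^2\ge0$ satisfies $2g-2\ge A^2+K\cdot A$.
\item[(ii)] If $K\neq0$, every symplectic form $\alpha$ with canonical class $K$ satisfies $K\cdot\alpha>0$.
\end{enumerate}
\end{theorem}

Symplectic surfaces give equality in (i). For (ii), T.-J. Li conjectured that on a minimal K\"ahler surface every class $\alpha$ with $\alpha^2>0$ and $K\cdot\alpha\ne0$ contains a symplectic form \cite{Li}.

When $b_+=1$, wall crossing supplies pseudoholomorphic curves. With these, Li and Liu determined the symplectic cone and produced symplectic surfaces in abundance \cite{LL1}. When $b_+>1$, only finitely many classes have a nonzero invariant, and that method stops. Li's conjecture is known in Kodaira dimension zero and for elliptic surfaces of positive Euler number \cite{Li,Ham,DL}, and Li and Usher showed how to cross certain faces of the K\"ahler cone \cite{LU}. Donaldson's theorem \cite{Do1} makes (i) sharp for large multiples of a class that is already known to be symplectic. But it gives no control as the class approaches the \emph{light cone} $\{T\in H^2(X,\R):T^2=0\}$.

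We show that the theory for $b_+=1$ survives near certain rays of the light cone, however large $b_+$ is.

\begin{theorem}\label{main}
Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] $X$ is a Lefschetz fibration over a closed surface, with irreducible fibres of genus at least two and its Thurston--Gompf symplectic structure, and $T$ is the class of a fibre.
\item[(b)] $X$ is a minimal surface of general type, and $T\in H^{1,1}(X,\R)$ has $T^2=0$ and $T\cdot C>0$ for every curve $C$.
\end{enumerate}
Then $T$ lies in an open cone $U\subset H^2(X,\R)$ with the following properties.
\begin{enumerate}
\item[(i)] Every class $\alpha\in U$ with $\alpha^2>0$ contains a symplectic form, deformation equivalent to the given one.
\item[(ii)] All but finitely many integral classes $A\in U$ with $\chi(A)>0$ are represented by embedded surfaces which are symplectic for one fixed form in this deformation class.
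\item[(iii)] For all but finitely many integral classes $A\in U$ with $\chi(A-K)>0$ there is a connected such surface. The minimal genus of these classes is therefore
$$
g(A)=1+\tfrac12(A^2+K\cdot A).
$$
\end{enumerate}
\end{theorem}

Case (a) includes all surface bundles with fibre genus at least two, and assumes no complex structure. Since $U$ is open in the whole of $H^2(X,\R)$, part (i) produces forms of arbitrarily small volume for which the fibre has zero or negative area. The bound on the fibre genus is needed: by theorem \ref{known}(ii), part (i) fails for properly elliptic surfaces. In (ii) and (iii) the lower bound imposed on $A^2$ is only linear in $A$, and in case (b) the classes need not be algebraic. There is no hypothesis on the fundamental group or on the diffeomorphism group.

Since symplectic manifolds have Lefschetz pencils, the phenomenon is universal.

\begin{corollary}\label{blowup}
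Every closed symplectic 4-manifold with $b_+>1$ has a blow-up on which (i), (ii) and (iii) hold in a neighbourhood of some ray of the light cone. In particular, the closure of the symplectic cone of this blow-up contains a nonempty open subset of the light cone.
\end{corollary}

For most algebraic surfaces it is not necessary to blow up.

\begin{corollary}\label{picard}
The same conclusions hold on $X$ itself if $X$ is a minimal surface of general type with $p_g>0$ whose Picard number is less than $h^{1,1}$.
\end{corollary}

The proof uses a $(b-1)$-dimensional disc of symplectic forms that links the ray through $T$. Wall crossing in this family then takes the place of ordinary wall crossing. Families were used in a similar way by Kronheimer \cite{Kro} and by Bryan and Leung \cite{BL}, and the wall crossing formula for families is due to Li and Liu \cite{LL2}. In case (b) the middle of our disc is the family that Lee and Parker built from holomorphic 2-forms \cite{LP}. In case (a) there are no holomorphic 2-forms, and the main work is to manufacture substitutes. We do this by corrugation, in the manner of Nash and Gromov \cite[3.4.2]{Gro}, and insert the result in Thurston's construction \cite{Thu}.

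The theorem is local along the light cone. It does not settle Li's conjecture.

\section{Proof of theorem \ref{main} and its corollaries}

By a \emph{$J$-curve} we mean a nonempty finite sum $\sum m_iE_i$, where the $m_i$ are positive integers and the $E_i$ are distinct closed irreducible $J$-holomorphic curves. Fix a norm on $H^2(X,\R)$ with $|x\cdot y|\le\|x\|\,\|y\|$, and in this section scale $T$ to have norm $1$. In both cases of the theorem $K\cdot T>0$. Everything follows from the next statement, which is proved in section 3.

\begin{proposition}\label{curves}
In both cases there are a symplectic form $\kappa$ in the given deformation class and a closed cone $\cK\subset H^2(X,\R)$ such that
$$
\kappa>0\ \text{ on }\cK\setminus\{0\},\qquad T>0\ \text{ on }\cK\setminus\R_{\ge0}T .
$$
Moreover, for every open cone $\cK'\supset\cK\setminus\{0\}$ there are a compact set $\cJ$ of $\kappa$-tame almost complex structures and an open cone $U\ni T$ such that
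\begin{enumerate}
\item[(1)] for $J\in\cJ$, the class of every $J$-curve lies in $\cK'$;
\item[(2)] for $J\in\cJ$, every irreducible $J$-curve $E$ has $E^2-K\cdot E>-b$, and $K$ is represented by a $J$-curve;
\item[(3)] all but finitely many integral classes $A\in U$ with $\chi(A)>0$ are represented by a $J$-curve for some $J\in\cJ$.
\end{enumerate}
\end{proposition}

The curves in (3) may be singular and may have multiple components, so we have to smooth them.

\begin{lemma}\label{smooth}
Let $J$ be tamed by a symplectic form $\kappa$, and let $\Sigma=\sum m_iE_i$ be a $J$-curve in the class $A$. Suppose that $A\cdot E_i>0$ whenever $E_i^2<0$. Then $A$ is represented by an embedded $\kappa$-symplectic surface whose components have nonnegative square. If $\Sigma$ is connected and $A^2>0$, the surface can be chosen connected.
\end{lemma}

\begin{proof}
Perturb the $E_i$ to symplectic immersions whose intersections and self-intersections are positive transverse double points \cite{Mc1}, \cite[\S3]{LU}. Smooth the self-intersections, and make the remaining crossings orthogonal \cite[lemma 2.3]{Gom}. Near a crossing the two branches are then the axes of a Darboux chart $(z,w)$.

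We may treat each connected component of $\Sigma$ separately. If $A\cdot E_i=0$, then $E_i$ has square zero and meets no other component, and we take $m_i$ parallel copies of it. So assume that $\Sigma$ is connected and that all $A\cdot E_i>0$.

Mark $A\cdot E_i$ points on $E_i$, away from the crossings, and choose Darboux charts at them in which $E_i=\{z=0\}$. Let $\sigma_i$ be a section of a complex line bundle that cuts out $E_i$ transversally. Put $\sigma=\prod\sigma_i^{m_i}$, a section of a line bundle $L$ with $c_1(L)=A$. In suitable trivialisations, $\sigma=z^{m_i}w^{m_j}$ near a crossing and $\sigma=z^{m_i}$ near a marked point. Since $L|_{E_i}$ has degree $A\cdot E_i$, there is a section $\tau$ of $L$ near $\Sigma$ which equals $1$ near the crossings, equals $w$ near the marked points, and has no other zeros on $\Sigma$.

For small $\epsilon>0$ consider the closed surface $\{\sigma=\epsilon\tau\}$. In the charts it is one of the smooth complex curves $z^{m_i}w^{m_j}=\epsilon$ or $z^{m_i}=\epsilon w$. Elsewhere it consists of $m_i$ sheets that are $C^1$-close to $E_i$. It is therefore embedded and symplectic, and it represents $A$. The sheets over $E_i$ are joined at each marked point, so the surface is connected. Its square is $\sum m_i\,A\cdot E_i>0$.
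\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
We only use cones $\cK'$ on which $\|E\|\le C\,\kappa\cdot E$, for a fixed $C$.

We claim that there are $\delta>0$ and a cone $\cK'$ such that
\begin{equation}\label{neg}
T\cdot E\ge\delta\|E\|\quad\text{for all integral $E\in\cK'$ with $E^2<0$ and $K\cdot E<b$.}
\end{equation}
Otherwise there is a sequence of such classes $E_n$ whose directions converge to a unit vector $S\in\cK$ with $T\cdot S\le0$. Then $S=T$. Since $K\cdot T>0$ and $K\cdot E_n<b$, the $E_n$ are bounded. So a subsequence is constant and proportional to $T$, contradicting $E_n^2<0$.

Apply the proposition to such a $\cK'$. By (1) and (2), inequality (\ref{neg}) holds for every irreducible $J$-curve of negative square with $J\in\cJ$. Shrink $U$ so that
$$
\bigl\|A/\|A\|-T\bigr\|<\epsilon\qquad(A\in U)
$$
for some $\epsilon<\delta$. Then every $A\in U$ is positive on all these curves. Now (3) and lemma \ref{smooth} give (ii).

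For (i), let $\alpha\in U$ have positive square. Choose a small $t>0$ and a closed form $\kappa'$ close to $\kappa$ such that $\kappa'$ tames all of $\cJ$ and $\alpha-t[\kappa']$ is a rational class in $U$ of positive square. A large integral multiple $A$ of this class has $\chi(A)>0$. By (3) and lemma \ref{smooth}, $A$ is represented by disjoint $\kappa'$-symplectic surfaces of nonnegative square. Inflation along them \cite{Mc2} gives a path of symplectic forms in the classes $[\kappa']+uA$ for all $u\ge0$. One of these classes is a positive multiple of $\alpha$.

For (iii) we choose the cones more carefully. By (1), the components of $J$-curves in the class $K$ have their classes in a finite set that does not depend on $\cK'$. Let $E_0$ be any member of this set with $T\cdot E_0>0$. The closed cone $\cK\cap E_0^\perp$ does not contain $T$. So after decreasing $\delta$, and for any prescribed $\epsilon>0$, we can take $\cK'$ so small that
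$$
T\cdot Z\ge\delta\|Z\|\ \text{ on }\cK'\cap E_0^\perp\ \text{ for all such }E_0,
\qquad
T\cdot Y\ge-\epsilon\|Y\|\ \text{ on }\cK'.
$$

Let $A$ be a large class, in a cone slightly smaller than $U$, with $\chi(A-K)>0$. By (3), $A-K$ is represented by a $J$-curve for some $J\in\cJ$. Add a $J$-curve in the class $K$, and call the sum $\Sigma$. Since $K\cdot T>0$, the added curve has a component $E_0$ with $T\cdot E_0>0$.

Write $\Sigma=Y+Z$, where $Y$ is the connected component containing $E_0$, and suppose that $Z\ne0$. We have $Z\cdot E_0=Z\cdot Y=0$, and $\|Y\|\le C'\|A\|$ with $C'=C\|\kappa\|$. Hence
$$
\delta\|Z\|\le T\cdot A-T\cdot Y\le(1+C')\,\epsilon\,\|A\| .
$$
On the other hand
$$
\|Z\|^2\ge Z^2=A\cdot Z\ge(\delta-\epsilon)\|A\|\,\|Z\| .
$$
These inequalities are incompatible if $\epsilon$ was chosen small enough in terms of $\delta$ and $C'$. So $\Sigma$ is connected, and lemma \ref{smooth} gives a connected symplectic surface. Its genus is $1+\frac12(A^2+K\cdot A)$, which is minimal by theorem \ref{known}(i). Finally, intersect the cones used for the three parts.
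\end{proof}

To prove corollary \ref{blowup}, perturb and rescale the symplectic form so that it is integral. In large even degree there is a Lefschetz pencil with irreducible fibres \cite{Do2,Smi}, and their genus is at least two. Blow up the base points and apply case (a).

To prove corollary \ref{picard}, let $H$ be ample. The orthogonal complement of the N\'eron--Severi group in $H^{1,1}(X,\R)$ is nonzero and negative definite, so it contains a class $v$ with $v^2=-H^2$. Then $T=H+v$ satisfies (b).

\section{Proof of proposition \ref{curves}}

We begin with the source of the curves. Let $T\ne0$ be a class of square zero, and let $\omega$ be a class with $\omega^2>0$ and $\omega\cdot T>0$. They span a hyperbolic plane. Choose a positive definite subspace $W$ of dimension $b-1$ orthogonal to this plane, and let $D=\{s\in W:s^2\le1\}$. We say that a family of symplectic forms $\alpha_s$, $s\in D$, with canonical class $K$ \emph{links} $T$ if
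$$
\alpha_s\cdot\omega>0\ \text{ for }s\in D,
\qquad
\alpha_s\cdot T<0\ \text{ and }\ \alpha_s\cdot s>0\ \text{ for }s\in\partial D .
$$

\begin{lemma}\label{link}
Let $\alpha_s$ be a smooth family that links $T$, and let $J_s$ be a smooth family of compatible almost complex structures. Then there is an open cone $U\ni T$ such that all but finitely many integral classes $A\in U$ with $A^2>0$ and $\chi(A)>0$ are represented by a $J_s$-curve for some $s\in D$.
\end{lemma}

\begin{proof}
The light cone is a smooth hypersurface at $T$. So we can choose $U$ such that the set $U_+$ of its classes of positive square is connected, and such that $\alpha_s\cdot A<0$ for all $A\in U$ and $s\in\partial D$.

Let $A\in U_+$ be integral, with $\chi(A)>0$. Give $X$ the metric $g_s=\alpha_s(\cdot,J_s\cdot)$, and twist the canonical spin$^c$ structure by a line bundle with first Chern class $A$. For a connection $a$ on this line bundle and a spinor $\psi$, Taubes' form of the Seiberg--Witten equations is
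$$
D_a\psi=0,\qquad iF_a^++q(\psi)=2\pi r\alpha_s\qquad(r\ge0),
$$
where $q$ is the usual quadratic map. The Dirac operator $D_a$ has complex index $\chi(A)$. We use three standard facts.

\begin{itemize}
\item There is an $r_0$ such that a solution with $r\ge r_0$ forces $\alpha_s\cdot A\ge0$. This is Taubes' integrated Weitzenb\"ock inequality \cite{Ta2}. The number $r_0$ only has to absorb terms involving the Nijenhuis tensor and the curvature of $g_s$, so it is independent of $A$ and of $s\in D$.
\item A solution with $r\le r_0$ has $|\psi|$, and hence $|F_a^+|$, bounded independently of $A$. This bounds the self-dual part $A_s^+$ of $A$. Since $A^2>0$, it bounds $A$.
\item If there are solutions for a sequence $(s_n,r_n)$ with $s_n\to s$ and $r_n\to\infty$, then $A$ is represented by a $J_s$-curve. This is Taubes' compactness theorem \cite{Ta3}, applied to a compact family as in \cite{Kro}.
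\end{itemize}

Discard the finitely many $A$ allowed by the second fact, and suppose that $A$ is represented by no $J_s$-curve. Put $M=D\times[0,R]$. For all large $R$, the three facts show that there are no solutions over $\partial M$.

The reducible solutions lie over the zeros of the section
$$
\sigma(s,r)=A_s^+-r[\alpha_s]
$$
of the rank $b$ bundle over $M$ with fibres $H^+(g_s)$. Orthogonal projection to $V=\R\omega\oplus W$ trivialises this bundle, and it sends every class of positive square to a nonzero vector. We may therefore compute the degree of $\sigma|_{\partial M}$ by deforming it through classes of positive square.

For $0\le t\le1$ we have
$$
(A_s^++tA_s^--r\alpha_s)^2\ \ge\ A^2-2r\,\alpha_s\cdot A+r^2\alpha_s^2 ,
$$
and the right side is positive on $\partial M$ when $R$ is large. This deforms $\sigma|_{\partial M}$ to $A-r\alpha_s$. In the same way we may move $A$ along a path in $U_+$ to $T+\epsilon\omega$, which is orthogonal to $W$. The resulting map pairs positively with $\omega$ at $r=0$, negatively with $\omega$ at $r=R$, and negatively with $s$ when $s\in\partial D$ and $r>0$. Its projection to $V$ is thus linearly homotopic, without zeros on $\partial M$, to $(R/2-r)\omega-s$. So the degree is $\pm1$.

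This contradicts the wall crossing formula for families \cite{LL2}. We recall why. Require the harmonic part of $a$ to be a given point of the Picard torus, and perturb generically. The moduli space over $M$ is then compact and has an odd number of reducible points. Away from them it is a manifold of dimension $2\chi(A)-1$, and the link of each is $\mathbb{CP}^{\chi(A)-1}$. On every link the base point class restricts to a generator of the cohomology ring. Its top power would then have odd total evaluation on a boundary, which is impossible.
\end{proof}

Since $K\cdot T>0$ in our two cases, the condition $A^2>0$ follows from $\chi(A)>0$ for all large $A$ near the ray of $T$.

We will construct continuous linking families, and then make them smooth and generic by an arbitrarily small perturbation. In a generic $(b-1)$-dimensional family, an irreducible curve $E$ of geometric genus $g$ has
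$$
2(g-1-K\cdot E)+b-1\ge0 .
$$
Together with $2g-2\le E^2+K\cdot E$, this gives the inequality in (2). By \cite{Ta1,Ta3}, $K$ is represented by a $J_s$-curve for every $s$. Hence (2) is automatic.

In both cases $\cK$ will be the dual of an open convex cone $\cB$ of classes of taming forms, and $\kappa$ will be one of these forms. Then $\kappa>0$ on $\cK\setminus\{0\}$. By compactness of the unit sphere, for each $\cK'$ there are finitely many classes in $\cB$ such that any class positive on all of them lies in $\cK'$. To obtain (1), it is therefore enough to make $\cJ$ tame for finitely many prescribed forms.

Finally, we fix a way of choosing almost complex structures. Given a Riemannian metric and a symplectic form $\alpha$, let $J_\alpha$ be the orthogonal almost complex structure whose fundamental form is a positive multiple of $\alpha^+$. Since $|\alpha^+|>|\alpha^-|$, it is compatible with $\alpha$.

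\subsection*{Surfaces of general type}

Let $J_0$ be the complex structure, and fix a K\"ahler metric with form $\omega$. Take for $W$ the space of real parts of holomorphic 2-forms. The zero set $C_u$ of $u\in\partial D$ is the support of a canonical divisor.

Let $\cB$ consist of the classes of closed forms that tame $J_0$, and put $\kappa=\omega$. The cone $\cB$ contains every sum of a K\"ahler class and an element of $W$. So $\cK$ consists of pseudoeffective $(1,1)$ classes. The class $T$ is nef, as it has square zero and is positive on all curves. Let $S\in\cK$, and write its Zariski decomposition $S=P+N$ \cite{Bou}. Then $T\cdot S\ge0$, and equality forces $N=0$ and $T\cdot P=0$. In that case $S\in\R_{\ge0}T$ by the Hodge index theorem. Thus $\cK$ has the required properties.

The components of the curves $C_u$ lie in finitely many classes. Choose $\epsilon>0$ so that $T-\epsilon\omega$ is positive on all of them and on $\omega$. For each $u$, this class contains a closed $(1,1)$-form $\beta_u$ that is positive definite near $C_u$ \cite[prop.\ 3.3]{DP}. By a partition of unity on $\partial D$ we can make $\beta_u$ depend smoothly on $u$.

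Along the radius of $D$ ending at $u$, let $\alpha_s$ run first through the forms
$$
\omega+tRu\qquad(0\le t\le1),
$$
and then through the forms
$$
(1-t)\omega+t\beta_u+Ru\qquad(0\le t\le1).
$$
The product of $u$ with a $(1,1)$-form vanishes, $u^2>0$ off $C_u$, and the $(1,1)$ parts are positive near $C_u$. So for large $R$ all these forms are symplectic. On $\partial D$ we have $\alpha_u\cdot T=-\epsilon\,\omega\cdot T<0$ and $\alpha_u\cdot u=R$. Hence the family links $T$. Put $J_s=J_{\alpha_s}$.

We claim that for $s\ne0$ there is no closed $J_s$-positive current in the class $T$. Let $s$ lie on the radius ending at $u$. The self-dual form $u$ has positive inner product with $\alpha_s^+$ off $C_u$, so there it is positive on all $J_s$-complex lines. Since $u\cdot T=0$, such a current would be supported on $C_u$. It would then be a combination of the components of $C_u$. The coefficients are nonnegative, because $J_s=J_0$ along $C_u$. This gives $T^2>0$, a contradiction.

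Fix $\rho>0$. Curves whose classes converge in direction to $T$ have, after normalisation, a subsequence converging to a closed positive current in the class $T$. So the claim shows that, if $U$ is small enough, no class in $U$ is represented by a $J_s$-curve with $|s|\ge\rho$. By the same compactness argument this remains true after a sufficiently small perturbation of the family.

Let $\cJ=\{J_s:|s|\le\rho\}$ for the perturbed family. Lemma \ref{link} gives (3). Taking $\rho$ and the perturbation small brings $\cJ$ as close to $J_0$ as we please, which gives (1). This proves the proposition in case (b).

\subsection*{Lefschetz fibrations}

Let $f:X\to B$ be the fibration, and let $T=F$ be the class of a fibre. Let $\omega$ be a Thurston--Gompf form \cite[th.\ 10.2.18]{GS}, scaled so that $\omega\cdot F=1$. It is positive on the fibres, and K\"ahler in the complex charts at the nodes. Choose a compatible almost complex structure $J_0$ that preserves the tangent planes of the fibres and is the given one near the nodes. We use the associated metric. Let $\nu$ denote both an area form on $B$ of total area $1$ and its pullback to $X$, which represents $F$.

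Call a closed 2-form $\theta$ on $X$ \emph{isotropic} if it restricts to zero on every fibre. Over the set $B^\circ$ of regular values let $\cH$ be the flat bundle of first cohomology groups of the fibres. An isotropic form defines an $\cH$-valued 1-form $\Theta$ on $B^\circ$: contract $\theta$ with a lift of a tangent vector, and take the class of the resulting closed 1-form on the fibre. In oriented coordinates $(x,y)$ on $B^\circ$, the fibre integral of $\theta^2$ is
$$
m(\theta)=Q(\Theta_x,\Theta_y)\,dx\wedge dy ,
$$
where $Q$ is $-2$ times the cup product pairing. A section $p$ of $\cH$ is represented by a 1-form $\tilde p$ that is closed on the fibres. The form $d\tilde p$ is isotropic, and adding it to $\theta$ adds $\nabla p$ to $\Theta$.

We need two kinds of isotropic forms. First we construct an exact one. Over a small disc about a critical value, $f$ is isomorphic to a holomorphic smoothing of an irreducible nodal curve, compatibly with the chart at the node. Irreducibility gives a section of the dualising sheaf with nonzero residue. It extends to a holomorphic 2-form $\Omega$ that does not vanish at the node. The form $\re\Omega$ is isotropic, hence exact over the disc, and $m(\re\Omega)$ is positive and integrable on the punctured disc.

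Choose a graph in $B$ whose vertices include the critical values and whose complement is an open disc. Primitives of the forms $\re\Omega$ give a section $p$ of $\cH$ near the critical values, with $Q(\nabla_xp,\nabla_yp)>0$. Choose $p$ with the same property near the other vertices. Extend it along each edge with nonzero derivative, and choose its normal derivative so that the inequality persists. Then extend it arbitrarily. We obtain an isotropic form $d\xi$ on $X$ and a closed disc $\Delta\subset B^\circ$ such that $d\xi=\re\Omega$ near the singular fibres and $m(d\xi)>0$ outside the interior of $\Delta$.

Next, let $\gamma$ be a closed 2-form with $\gamma\cdot F=0$. As the fibres are irreducible, $\gamma$ has a primitive $\xi_i$ over each member of a cover of $B$ by discs, each containing at most one critical value. For a partition of unity $\rho_i$ on $B$, the form
$$
\gamma-d\Bigl(\sum\rho_i\xi_i\Bigr)=-\sum d\rho_i\wedge\xi_i
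$$
is isotropic. So every class $\gamma\in F^\perp$ has an isotropic representative $\eta_\gamma$. We take it linear in $\gamma$, and zero over a neighbourhood of $\Delta$ and of the critical values.

The next lemma is where we use that the fibres have genus at least two.

\begin{lemma}\label{corr}
Let $\theta_s$ be a smooth family of isotropic forms, with $s\in\partial D$. Let $h_s$ be a smooth family of functions with compact support in an oriented chart $(x,y)$ of $B^\circ$, and suppose that $\Theta_x\ne0$ on the support of $h$. Then there is a smooth family of sections $p_s$ of $\cH$, supported in the chart, such that $m(\theta_s+d\tilde p_s)$ is as $C^0$-close as we like to $m(\theta_s)+d(h_s\,dy)$. If the data are independent of $s$ near $\Delta$, then $p_s$ can be chosen so too.
\end{lemma}

\begin{proof}
Use a flat trivialisation of $\cH$. Suppose first that $h$ has small support in $\partial D\times B^\circ$. The rank of $\cH$ is at least four and $\Theta_x\neq0$. So near that support there are smooth vectors $e,e',e''$ with
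$$
Q(\Theta_x,e)=Q(\Theta_x,e')=0,\qquad Q(e,e')=Q(\Theta_x,e'')=1 .
$$
Let $\psi$ be a cutoff function equal to $1$ near the support of $h$, and put
$$
P(t)=2h\cos t\;e+\psi\sin t\;e' .
$$
Since $Q(P,P_t)=2h$, integration by parts in $t$ shows that $Q(P_x,P_t)$ has mean value $h_x$. So
$$
k(t)=\int_0^t\bigl(h_x-Q(P_x,P_t)\bigr)\,dt
$$
is periodic. Set
$$
p=n^{-1/2}P(ny)+n^{-1}k(ny)\,e'' .
$$
As $n\to\infty$ we have
$$
p_x=n^{-1/2}P_x+O(n^{-1}),\qquad p_y=n^{1/2}P_t+k_te''+O(n^{-1/2}).
$$
Because $Q(\Theta_x,P_t)=0$, it follows that
\begin{align*}
Q(\Theta_x+p_x,\Theta_y+p_y)&=Q(\Theta_x,\Theta_y)+k_t+Q(P_x,P_t)+O(n^{-1/2})\\
&=Q(\Theta_x,\Theta_y)+h_x+O(n^{-1/2}),
\end{align*}
as required.

In general, split $h$ by a partition of unity on $\partial D\times B^\circ$ and treat the pieces one at a time. Each step changes $\Theta_x$ arbitrarily little, so the vectors $e,e',e''$ still exist on the supports of the remaining pieces. Near $\Delta$, the partition, the cutoffs and the vectors can all be taken independent of $s$.
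\end{proof}

We can now produce the substitutes for holomorphic 2-forms.

\begin{lemma}\label{forms}
There is a smooth family of isotropic forms $\theta_s$, $s\in\partial D$, such that $[\theta_s]=s$ and $m(\theta_s)>0$ on $B^\circ$. Near the singular fibres $\theta_s=\Lambda\re\Omega$, for a constant $\Lambda>0$.
\end{lemma}

\begin{proof}
Start with $\theta_s^0=\Lambda\,d\xi+\eta_s$. For large $\Lambda$ we have $m(\theta_s^0)>0$ outside the interior of $\Delta$. Near $\Delta$ and near the critical values the family does not depend on $s$. Moreover $\int_Bm(\theta_s^0)=s^2=1$.

Choose a positive 2-form $\mu$ on $B^\circ$, of integral $1$, that agrees with $m(\theta_s^0)$ close to the critical values. Then
$$
\mu-m(\theta_s^0)=d\lambda_s
$$
for a smooth family $\lambda_s$ with compact support in $B^\circ$. We can take $\lambda_s$ independent of $s$ near $\Delta$. Indeed, the differences $m(\theta_s^0)-m(\theta_{s'}^0)$ have integral zero and compact support in the connected surface $B^\circ\setminus\Delta$.

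Write $\lambda_s$ as a finite sum of terms $h_s\,dy$ in oriented charts. Divide each term by a large integer $l$, and run through the resulting list $l$ times. Adding the differentials of the successive terms to $m(\theta_s^0)$ keeps us close to the segment from $m(\theta_s^0)$ to $\mu$. So all the intermediate forms are positive outside the interior of $\Delta$.

We realise these steps approximately by lemma \ref{corr}. Outside the interior of $\Delta$, its hypothesis $\Theta_x\ne0$ follows from $m>0$. Near $\Delta$ the family is independent of $s$, and $\Theta_x$ maps a surface to a vector space of dimension at least four. There we first remove its zeros by adding $d\tilde p$ for one small generic section $p$. At the end, $m(\theta_s)$ is close to $\mu$ and equal to it near the critical values. Hence it is positive.
\end{proof}

Choose $c_0>0$ with $m(\theta_s)>2c_0\nu$ for all $s$. We claim that there is a smooth family of 1-forms $a_s$, vanishing near the nodes, such that
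\begin{equation}\label{pos}
\theta_s^2+2\nu\wedge(da_s-c_0\omega)>0\quad\text{on }X .
\end{equation}
Along the smooth part of a fibre write $\theta_s^2-2c_0\nu\wedge\omega=\nu\wedge\zeta$, where $\zeta$ is a 2-form on the fibre. On a regular fibre $\zeta$ has positive integral, so it becomes positive after adding an exact form. On a singular fibre the smooth part is connected, and $\zeta$ is positive near the node and has integral $+\infty$. So it becomes positive after adding the differential of a compactly supported 1-form. At the node itself $\theta_s^2>0$ and $\nu=0$. Thus (\ref{pos}) can be solved locally in $\partial D\times B$. The local solutions can be patched by a partition of unity, because $\nu\wedge d(\rho a)=\rho\,\nu\wedge da$ for every function $\rho$ on $B$.

For $|c|\le c_0$ put
$$
\alpha_{s,c}=N\nu+\theta_s+N^{-1}(c\,\omega+da_s).
$$
Since $\nu^2=\nu\wedge\theta_s=0$, we have
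$$
\alpha_{s,c}^2=\theta_s^2+2\nu\wedge(c\,\omega+da_s)+O(N^{-1}).
$$
By (\ref{pos}) and $\nu\wedge\omega\ge0$, these forms are symplectic for large $N$.

We also have $\alpha_{s,c_0}\wedge\omega>0$ for large $N$. Near the nodes this holds because $\theta_s\wedge\omega=0$ and $a_s=0$. Elsewhere the term $N\nu\wedge\omega$ dominates. Hence the segment from $\omega$ to $\alpha_{s,c_0}$ consists of symplectic forms.

Along the radius of $D$ ending at $s$, first traverse this segment, and then decrease $c$ from $c_0$ to $-c_0$. All these classes are positive on $\omega$. On the boundary,
$$
\alpha_{s,-c_0}\cdot F=-c_0/N<0,\qquad\alpha_{s,-c_0}\cdot s=1 .
$$
So the family links $F$. Let $\cJ$ be a small generic perturbation of the corresponding family $J_\alpha$. Then (2) holds, and lemma \ref{link} gives (3).

It remains to define $\cK$ and to check (1). The self-dual part of $\nu$ is $\varphi\omega$, where $\varphi\ge0$ vanishes only at the nodes. So as $N\to\infty$, the structures $J_\alpha$ converge to $J_0$ uniformly on compact sets away from the nodes. Near a node,
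$$
\alpha_{s,c}^+=(N\varphi+c/N)\,\omega+\Lambda\re\Omega .
$$
Thus every limit of the $J_\alpha$ at a node lies on the closed arc of structures whose fundamental forms are nonnegative combinations of $\omega$ and $\re\Omega$.

Let $\cB$ consist of the classes of closed forms that tame $J_0$ on $X$, and tame every structure of this arc at each node. This is an open convex cone. By compactness, any finite set of such forms tames all the $J_\alpha$ once $N$ is large, and still does so after a small perturbation. This gives (1) for the dual cone $\cK$.

Finally, let $\beta$ be any class with $\lambda=\beta\cdot F>0$, and write $\beta=\lambda\omega+\gamma$ with $\gamma\in F^\perp$. For large $n$ the form
$$
\lambda\omega+\eta_\gamma+d\xi+n\nu
$$
tames $J_0$. Near the nodes this holds because $\eta_\gamma=0$ and $\re\Omega$ vanishes on $J_0$-complex lines. Elsewhere it is Thurston's argument, since the form is positive on the fibres. At a node the form equals the self-dual form $\lambda\omega+\re\Omega$, which tames the whole arc. So $\beta+nF\in\cB$ for all large $n$. In particular $\cB$ is not empty, and we take any of these forms for $\kappa$. It is deformation equivalent to $\omega$, since both tame $J_0$.

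It follows that every $S\in\cK$ has $F\cdot S\ge0$. If $F\cdot S=0$, then $\beta\cdot S\ge0$ whenever $\beta\cdot F>0$, and so $S\in\R_{\ge0}F$. This proves the proposition in case (a). \qed

\end{document}
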